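\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}

\title{Efficient Bidding Games with Any Number of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Richman game, two players bid scrip money for the right to make the next move. Meir, Kalai and Tennenholtz showed that on binary trees such games have a Pareto-efficient subgame-perfect equilibrium, and asked whether this remains true with more players. If only the highest bidder pays, we show that it fails already with three.

Our main result is that efficiency is restored, for any number of players and any finite tree, when bids on the same move are pooled, and ties and surplus money are settled by a vote. For arbitrary ordinal preferences there is a pure subgame-perfect equilibrium in which: (a) the outcome is Pareto-efficient, from every budget and in every continuation game; (b) the outcome is in the proportional veto core, a fairness guarantee for every coalition; and (c) every Pareto-efficient outcome is reached from some budget. The proof rests on an existence theorem for personalized prices on the moves of the tree, which needs neither convex preferences nor lotteries.

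As a consequence, $n$ agents with arbitrary preferences can bargain over $k$ items by exchanging $\mathrm{poly}(n,k)$ bits. We also treat infinite-horizon games, and show that monotonicity in the budget, which holds for two players, is impossible for six.

\medskip\noindent\textit{JEL classification:} C72; C78; D71

\noindent\textit{Keywords:} Richman games; Bargaining; Proportional veto core; Lindahl equilibrium
\end{abstract}

\section{Introduction}

Can play money settle a real dispute? Think of heirs going through an estate one item at a time, or of parties working through the clauses of a bill. Each of them ranks the final packages in some complicated way. No real money may change hands, and nobody can commit to how she will behave on the next item. If every step is put to a majority vote, they may end with a package that all of them dislike. A natural remedy is to hand out tokens that are worthless at the end and to let the parties bid on each decision, so that whoever gives way today is stronger tomorrow.

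With two parties this is a \emph{Richman game}: the higher bidder pays her bid to her opponent and makes the move. \citet{laz99} solved the zero-sum case. \citet{mkt18} allowed arbitrary preferences and found that the remedy works exactly. On any binary tree there is a pure subgame-perfect equilibrium (PSPE) whose outcome is Pareto-efficient, is monotone in the budget, and sweeps the whole Pareto frontier as the budget varies. Their proof depends on two facts about two players: the frontier is a chain, and a budget partition is a single number. They left open whether efficient equilibria exist with more players, proposing the variant in which the highest bidder pays the bank, and they expected a negative answer.

For that variant the answer is indeed negative, as it is for every rule in which a single highest bidder pays. However, the obstacle is the auction and not the number of players. Consider instead the following \emph{pooled} rule, stated here for two moves. Each player backs one move with some amount, and the move with more money behind it is made. Its supporters pay their bids, and each of its opponents is paid the amount she bid. A vote breaks ties and assigns the money left over. We prove that under this rule an efficient PSPE exists for any number of players, any preferences and any budgets. The tree need not even be binary, although without pooling a single state with three moves can destroy efficiency for two players \citep{mkt18}.

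The difficulty is credibility. To steer the game to a given outcome, it is enough to divide the other outcomes among players who like them less, and to have each player spend her money on blocking her part. But once play leaves the intended path, a player may prefer to let one of her outcomes through and block something else. Each threat must therefore be an equilibrium in its own right, backed by further threats, and all of them must be financed from one initial budget.

\paragraph{Paper structure and contribution}
Section~\ref{sec:model} defines the game and determines what each coalition can force. In Section~\ref{sec:exist} we introduce \emph{stable price systems}, a competitive equilibrium in which every player has a personal price for every move, and prove that they always exist. This is the technical core of the paper, and it does not depend on the auction rule.

Section~\ref{sec:main} contains the negative answer for highest-bidder rules and our main result, Theorem~\ref{th:main}. The pooled game has a PSPE that is Pareto-efficient from every position, always selects from the proportional veto core of \citet{moulin81}, and reaches the entire Pareto frontier. We also show that the vote can be replaced by a rule without voting. Two features of the two-player theory are lost. Monotonicity in the budget is impossible under any mechanism, and we prove that an efficient equilibrium exists, not that it is the only one.

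Section~\ref{sec:inf} extends the result to infinite-horizon games with continuous utilities. Section~\ref{sec:bar} applies it to combinatorial bargaining, and Section~\ref{sec:comp} discusses computation.

\section{Model}\label{sec:model}

The set of players is $N=\{1,\dots,n\}$. We assume $n\ge3$, except in Section~\ref{sec:vote}, which also covers $n=2$. A \emph{budget partition} is a point $B$ of the simplex $\Delta=\{B\in\mathbb R^N_{\ge0}:\sum_iB_i=1\}$. We write $B(C)=\sum_{i\in C}B_i$ for a coalition $C$, and $e_i$ for the partition in which player $i$ holds all the money.

\subsection{Bidding games}

\begin{definition}
A \emph{game structure} $G=\langle S,s_0,T,g,(u_i)_{i\in N}\rangle$ is a finite tree with states $S$, root $s_0$ and terminals $T$, where $g(s)$ is the set of children (\emph{moves}) of $s$, and $u_i:T\to\mathbb R$ is the utility of player $i$.
\end{definition}

An acyclic game graph is covered by unfolding it into a tree. We denote by $G|_s$ the subtree rooted at $s$ and by $T_s$ its terminals. Let $m_s(v)$ be the probability of visiting $v$ when play starts at $s$ and every move is chosen uniformly at random, and let $m=m_{s_0}$. For $v$ in $G|_s$, the number $1/m_s(v)$ is an integer and $m_s(v)=m(v)/m(s)$. On a full tree, $m$ is the uniform distribution on $T$.

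\paragraph{Strict preferences}
Number the terminals, and let player $i$ compare them first by $u_i$, then by $\sum_ju_j$, and then by their number. This gives a strict order $\succ_i$, and an equilibrium for these orders is an equilibrium for the utilities. We call $t\in T$ \emph{Pareto-efficient} if no $t'$ satisfies $t'\succ_it$ for all $i$. Such a terminal is Pareto-efficient in utilities as well. Conversely, every Pareto-efficient utility vector belongs to such a terminal, namely the highest-numbered one with that vector.

\paragraph{Playing a round}
At a \emph{position} $(s,B)$, with $s\notin T$ and $B\in\Delta$, there are two steps. In each step the players act simultaneously, and their actions are then revealed.
\begin{enumerate}
\item \emph{Bidding.} Each player $i$ submits a vector $b_i\in\mathbb R^{g(s)}$ such that
\[
b_i(c)\le B_i\ \text{ for all }c\in g(s),\qquad \sum_{c\in g(s)}b_i(c)=0 .
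\]
She pays $b_i(c)$ if move $c$ is made, where a negative payment is a compensation. A move is \emph{winning} if its total $\sum_ib_i(c)$ is maximal. The maximal total is nonnegative and is called the \emph{surplus}.
\item \emph{Settlement.} Each player votes for a pair $(c,j)$ of a winning move and a player. The pair with the most votes is chosen, with ties broken by a fixed order. Every player $i$ pays $b_i(c)$, player $j$ receives the surplus, and the game moves to $c$.
\end{enumerate}
The new budgets are again in $\Delta$, and money has no value once a terminal is reached. With two moves, a bid is just a side and an amount. With two moves and two players, awarding the surplus to the loser gives Richman's rule.

Bids may be continuous, or bids and budgets may be restricted to multiples of some $\eps>0$. In the second case we always assume \emph{high resolution}: for every terminal $t$, the ratio $m(t)/\eps$ is an integer and is at least $|T|$. All results on finite trees hold in both cases.

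\begin{figure}[t]
\centering
\begin{tikzpicture}[->,font=\small]
\foreach \j in {0,1,2,3} \node[circle,draw] (s\j) at (2.4*\j,0) {$s_\j$};
\node[draw] (w) at (9.8,0) {$w\ (2,1,1)$};
\node[draw] (q0) at (0,-1.3) {$z\ (1,0,0)$};
\foreach \j in {1,2,3} \node[draw] (q\j) at (2.4*\j,-1.3) {$q_\j\ (0,2,2)$};
\draw (s0)--(s1); \draw (s1)--(s2); \draw (s2)--(s3); \draw (s3)--(w);
\foreach \j in {0,1,2,3} \draw (s\j)--(q\j);
\end{tikzpicture}
\caption{The game $G_{\rm exit}$. Terminals are labeled with the utilities of the three players.}\label{fig:exit}
\end{figure}

\paragraph{Example---Exit}
In Figure~\ref{fig:exit} everybody prefers $w$ to $z$, but on the way to $w$ players 2 and 3 would like to exit at some $q_j$. Let $B=(0.46,0.27,0.27)$. Here is a possible play, in which every round is a tie that is settled in the direction of $w$.
\begin{itemize}
\item At $s_0$, player 1 bids $0.46$ for $z$ and the others bid $0.23$ each for $s_1$. The budgets become $(0.92,0.04,0.04)$.
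\item At $s_1$, $s_2$ and $s_3$, players 2 and 3 bid all they have for exiting, and player 1 matches their total. She pays $0.08$, $0.16$ and $0.32$, and the game ends at $w$.
\end{itemize}
By paying together in the first round, players 2 and 3 make themselves too weak to exit later.

\subsection{Subgame-perfect equilibria}

A pure strategy specifies a bid or a vote for every initial budget partition and every history of play. A profile is a \emph{PSPE} if after no history can a player obtain a better terminal by changing her own strategy. Unlike in \citet{mkt18}, a strategy may depend on the history and not only on the current position.

\subsection{What a coalition can force}

Under the pooled rule, the power of a coalition depends only on its total budget. The proof is Richman's strategy \citep{laz99}, shared among the members.

\begin{proposition}\label{prop:force}
If $W\subseteq T$ and $m(W)>1-B(C)$, then coalition $C$ can force the outcome into $W$, however the others bid and however the votes go.
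\end{proposition}
\begin{proof}
Let $\ell(s)=m_s(T_s\setminus W)$, which is the average of $\ell(c)$ over $c\in g(s)$. We maintain the inequality $B(C)>\ell(s)$, which holds at the root. Put $\eta=B(C)-\ell(s)$, and choose numbers $x_i^c\ge0$, for $i\in C$ and $c\in g(s)$, with
\[
\sum_cx_i^c=|g(s)|\,B_i,\qquad \sum_{i\in C}x_i^c=\ell(c)+\eta .
\]
The row sums and the column sums have the same total, so such numbers exist, and in the discrete case they can be taken to be multiples of $\eps$. Member $i$ bids $b_i(c)=B_i-x_i^c$. After move $c$ she has at least $x_i^c$, so the inequality persists. At the terminal it gives $\ell<1$, so the terminal is in $W$.
\end{proof}

The threshold is exact: if $m(W)<1-B(C)$, then the other players can force $T\setminus W$. This leads to the following notion of fairness, which is the proportional veto core of \citet{moulin81} with weights on players and outcomes.

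\begin{definition}
A terminal $t\in T_s$ is in the \emph{veto core} of $(s,B)$ if for every nonempty $C\subseteq N$,
\begin{equation}\label{eq:core}
m_s\big(\{t'\in T_s:\ t'\succ_it\text{ for all }i\in C\}\big)\le1-B(C).
\end{equation}
\end{definition}

For $C=N$ this is Pareto efficiency in $G|_s$. For $C=\{i\}$ it says that $t$ is at least as good for $i$ as a $B_i$ fraction of the outcomes, which is the satisfaction test of \citet{mkt18}. By Proposition~\ref{prop:force}, the conditions for single players hold in \emph{every} pure equilibrium.

\section{Existence and Structure of Stable Prices}\label{sec:exist}

\begin{definition}
A \emph{price system} is a family $y=(y^s)_{s\in S}$ of points of $\Delta$ such that, for every $s\notin T$, $y^s$ is the average of $y^c$ over $c\in g(s)$. Equivalently,
\begin{equation}\label{eq:avg}
y^s=\sum_{t\in T_s}m_s(t)\,y^t\qquad\text{for all }s\in S.
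\end{equation}
\end{definition}

Think of $y^s$ as the budgets at $s$, and of $y_i^s-y_i^c$ as the price that player $i$ pays for move $c$. The prices of each move sum to zero over the players. If $y_i^c>0$, then player $i$ can afford to pay slightly more than her price, and so she can insist on $c$. To dissuade her, we need a continuation from $c$ that is no better for her and is itself stable.

\begin{definition}\label{def:sigma}
The sets $\sigma_s(y)\subseteq T_s$ of \emph{supported} terminals are defined recursively. For a terminal, $\sigma_t(y)=\{t\}$. For $s\notin T$, we have $t\in\sigma_s(y)$ if
\begin{enumerate}[label=(\roman*)]
\item $t\in\sigma_c(y)$ for the move $c\in g(s)$ that leads to $t$; and
\item for every $c\in g(s)$ and every player $i$ with $y_i^c>0$, there is $t'\in\sigma_c(y)$ with $t'\preceq_it$.
\end{enumerate}
The price system is \emph{stable} if $\sigma_s(y)\ne\emptyset$ for all $s$.
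\end{definition}

For instance, the bids in the Exit example come from a stable price system, with $y^z=(0,\frac12,\frac12)$, $y^{q_j}=e_1$ and $y^w=(0.36,0.32,0.32)$. It supports $w$.

\begin{theorem}\label{th:exist}
For every game structure and every $B\in\Delta$, there is a stable price system $y$ with $y^{s_0}=B$.
\end{theorem}

Intuitively, we place an auctioneer at every state. She raises the price of a move for the players who find it attractive, which leaves them with less money after it. If nothing is supported at a state, then for every move some player would rather pay for another one. Following these wishes leads to a cycle, along which the auctioneer could have done better. The sets $\sigma_s(y)$ jump as $y$ varies, so the main task is to measure attractiveness continuously.

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Let $L=|T|$, and let $r_i(t)\in\{1,\dots,L\}$ be the rank of $t$ for player $i$, with $1$ the worst. Let $Y$ be the compact convex set of all families $y\in\Delta^S$ with $y^{s_0}=B$, whether or not they are price systems. Definition~\ref{def:sigma} makes sense for every $y\in Y$. A minimum over an empty set is taken to be $1$.

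\medskip\noindent\emph{Step 1: a continuous measure of attractiveness.}
For $t\in T_s$, define $\varphi_s(t,y)\in[0,1]$ by $\varphi_t(t,y)=0$ and
\[
\varphi_s(t,y)=\max\Big\{\varphi_{c(t)}(t,y),\ \max_{c\in g(s),\,i\in N}\min\Big\{y_i^c,\ \min_{t'\in T_c:\,t'\preceq_it}\varphi_c(t',y)\Big\}\Big\},
\]
where $c(t)\in g(s)$ is the move that leads to $t$. By induction, $\varphi_s(t,y)$ is continuous in $y$, and it vanishes if and only if $t\in\sigma_s(y)$. For a state $c$, a player $i$ and a rank $\theta$, put
\[
f_i^c(\theta,y)=\min_{t\in T_c:\,r_i(t)\le\theta}\Big(\varphi_c(t,y)-\min_{t'\in T_c}\varphi_c(t',y)\Big)\in[0,1].
\]
When $\sigma_c(y)\neq\emptyset$, this is positive exactly if player $i$ ranks all of $\sigma_c(y)$ above $\theta$. Finally, for an integer $K\ge2$, let
\[
F_{i,K}^c(y)=\sum_{\theta=1}^LK^\theta f_i^c(\theta,y).
\]
All these functions are continuous in $y$.

\medskip\noindent\emph{Step 2: a fixed point.}
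For $s\notin T$ and $p\in\Delta$, let $Q_s(p)$ be the set of tuples $(x^c)_{c\in g(s)}$ of points of $\Delta$ whose average is $p$. It is nonempty, compact and convex, and $Q_s$ has a closed graph. It is also lower hemicontinuous. Indeed, given $x\in Q_s(p)$ and $p'\in\Delta$, let $\lambda=\min\{p'_i/p_i:p_i>0\}$. Then $(\lambda x^c+p'-\lambda p)_c$ lies in $Q_s(p')$, and it tends to $x$ as $p'\to p$.

Let $\Psi_K(y)$ be the set of $x\in Y$ such that, for every $s\notin T$, the tuple $(x^c)_{c\in g(s)}$ minimizes
\begin{equation}\label{eq:obj}
\sum_{c\in g(s)}\sum_{i\in N}F^c_{i,K}(y)\,x_i^c
\end{equation}
over $Q_s(y^s)$. Every state other than the root has one parent, so $\Psi_K(y)$ is a product of nonempty compact convex sets. By Berge's maximum theorem, $\Psi_K$ has a closed graph. By Kakutani's theorem it has a fixed point $y_K$, which is a price system.

Pass to a sequence $K\to\infty$ along which $y_K$ converges to some $y$, and along which, for every state $c$, one and the same terminal $t_c$ minimizes $\varphi_c(\cdot,y_K)$. Then $y$ is a price system with $y^{s_0}=B$, and $t_c$ also minimizes $\varphi_c(\cdot,y)$.

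\medskip\noindent\emph{Step 3: the limit is stable.}
Suppose not, and take a state $s$ with $\sigma_s(y)=\emptyset$ such that $\sigma_c(y)\ne\emptyset$ for all $c\in g(s)$. Fix $c\in g(s)$. The minimum of $\varphi_c(\cdot,y)$ is zero, so $t_c\in\sigma_c(y)$. Since $t_c\notin\sigma_s(y)$, condition (ii) fails for $t_c$. Thus there are a move $\pi(c)\in g(s)$ and a player $i=i(c)$ such that
\[
y_i^{\pi(c)}>0,\qquad\text{and}\qquad t'\succ_it_c\ \text{ for all }t'\in\sigma_{\pi(c)}(y).
\]
In particular $\pi(c)\ne c$. Let $\rho=r_i(t_c)$. We have $f_i^{\pi(c)}(\rho,y)>0$, so for some $\delta>0$ and all large $K$, $f_i^{\pi(c)}(\rho,y_K)\ge\delta$. On the other hand, $f_i^c(\theta,y_K)$ is exactly zero for every $\theta\ge\rho$, because $t_c$ minimizes $\varphi_c(\cdot,y_K)$. Hence, for all large $K$,
\begin{equation}\label{eq:envy}
F^c_{i,K}(y_K)\le LK^{\rho-1}<\delta K^\rho\le F^{\pi(c)}_{i,K}(y_K),\qquad\text{and}\qquad (y_K)_i^{\pi(c)}>0 .
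\end{equation}

Fix $K$ for which \eqref{eq:envy} holds for all $c\in g(s)$. The map $\pi:g(s)\to g(s)$ has a cycle. Starting from the tuple $(y_K^c)_{c\in g(s)}$, for each $c$ on the cycle shift a small amount $\eta>0$ of the money of player $i(c)$ from move $\pi(c)$ to move $c$. Every move on the cycle gains $\eta$ and loses $\eta$, the average of every player is unchanged, and no entry becomes negative. So the new tuple is in $Q_s(y_K^s)$. By \eqref{eq:envy} it has a smaller value of \eqref{eq:obj}, which contradicts $y_K\in\Psi_K(y_K)$.
\end{proof}

\subsection{Discrete prices}

Stability depends only on which entries of $y$ are positive, and this allows us to round.

\begin{lemma}\label{lem:round}
Let $\eps$ be a high resolution, let $s\in S$, and let the entries of $B\in\Delta$ be multiples of $\eps$. Then $G|_s$ has a stable price system with $y^s=B$, all of whose entries are multiples of $\eps$.
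\end{lemma}
\begin{proof}
Take $y$ from Theorem~\ref{th:exist}, applied to $G|_s$. The nonnegative matrix with entries $m_s(t)y_i^t/\eps$ has integer row sums $m_s(t)/\eps$ and integer column sums $B_i/\eps$. Transportation polytopes with integer margins have integral vertices. Hence there is a nonnegative integer matrix $(z_{t,i})$ with the same sums, which is zero wherever the first matrix is zero.

Put $\tilde y_i^t=\eps z_{t,i}/m_s(t)$, and extend $\tilde y$ by \eqref{eq:avg}. Then $\tilde y^s=B$, and $\tilde y_i^v=\eps\sum_{t\in T_v}z_{t,i}/m_s(v)$ is a multiple of $\eps$ for every state $v$ of $G|_s$. Moreover, $\tilde y_i^v>0$ implies $y_i^v>0$. By induction, $\sigma_v(\tilde y)\supseteq\sigma_v(y)$ for all $v$.
\end{proof}

\section{Efficiency, Fairness, and Monotonicity}\label{sec:main}

We begin with the question as it was posed by \citet{mkt18}. In a \emph{highest-bidder rule}, each player bids a single amount. One highest bidder, selected by a deterministic tie-breaking rule, pays her bid and then chooses the move. Her payment is divided in any way among the other players and the bank. This includes the Poorman rule, where the bank takes everything, and the multiplayer Richman rules of \citet{am26} and \citet{brice26}.

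\begin{proposition}\label{prop:highest}
Let $B_1>B_2,B_3>\frac14$. Under any highest-bidder rule, every pure Nash equilibrium of the binary game $G_{\rm exit}$ ends at $z$, which is strictly Pareto-dominated.
\end{proposition}
\begin{proof}
Player 1 can secure $z$ by bidding her whole budget at $s_0$, so the outcome is not an exit $q_j$. Suppose that it is $w$. Only one player pays at $s_0$. So some player $h\in\{2,3\}$ arrives at $s_1$ with more than $\frac14$, and player 1 arrives with less than $\frac34$. At each of $s_1,s_2,s_3$ the winner is player 1, since any other winner would gain by exiting. Her bid is at least the budget of $h$, since otherwise $h$ would outbid everyone and exit. She therefore pays more than $\frac14$ three times while receiving nothing, which is impossible.
\end{proof}

\subsection{Pooled bidding games}

We can now state our main theorem.

\begin{theorem}\label{th:main}
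Let $G$ be any game structure with $n\ge3$ players, and let bids be continuous or of high resolution. The pooled bidding game has a PSPE $\gamma$ with the following properties.
\begin{enumerate}[label=(\Alph*)]
\item Whenever the players bid according to $\gamma$, all moves are tied and there is no surplus.
\item After every history that leads to a position $(s,B)$, the outcome of $\gamma$ is Pareto-efficient in $G|_s$.
\item This outcome is in the veto core of $(s,B)$.
\item Every Pareto-efficient terminal of $G$ is the outcome of $\gamma$ for some initial budget partition.
\end{enumerate}
\end{theorem}

A \emph{plan} at $(s,B)$ is a pair $(y,t)$, where $y$ is a stable price system for $G|_s$ with $y^s=B$, and the \emph{target} $t$ is in $\sigma_s(y)$. In the discrete case the entries of $y$ must be multiples of $\eps$. By Theorem~\ref{th:exist} and Lemma~\ref{lem:round}, we can fix a \emph{default plan} at every position. Any choice of default plans gives (A)--(C), and a suitable choice at the root gives (D).

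\begin{proof}[Proof of Theorem~\ref{th:main}(A) (equilibrium and ties)]
The players start with the default plan and update it according to the history. Suppose that the plan at $(s,B)$ is $(y,t)$, and let $c^*$ be the move that leads to $t$. Player $i$ bids
\[
b_i(c)=y_i^s-y_i^c\qquad(c\in g(s)).
\]
These bids are legal, and every move has total zero. The votes and the next plan are as follows.

\emph{Case 0: nobody deviates in the bidding.} All vote for $(c^*,1)$. The budgets become $y^{c^*}$, and the players keep $y$ and $t$. By condition (i), this is a plan at the new position.

\emph{Case 1: exactly one player $i$ deviates, with a bid $b'_i\neq b_i$.} The totals are now $b'_i(c)-b_i(c)$. They sum to zero and are not all zero, so the surplus $\eta$ is positive. All vote for $(c,i)$, where $c$ is the first winning move in a fixed order. Every $j\ne i$ is left with $y_j^c$, and player $i$ is left with
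\[
B_i-b'_i(c)+\eta=B_i-b_i(c)=y_i^c .
\]
Since $b'_i(c)\le B_i$, we get $y_i^c\ge\eta>0$. The players keep $y$, and the new target is the worst terminal for $i$ in $\sigma_c(y)$. By condition (ii), she likes it no more than $t$.

\emph{Case 2: several players deviate.} All vote for the first available pair, and then adopt the default plan of the new position.

The default plan is also adopted whenever the vote selects a pair other than the prescribed one. Apart from this, individual votes are ignored.

Now fix a history that ends at the start of a round, and let player $i$ use any strategy while the others follow $\gamma$. Her votes have no effect, because the other $n-1\ge2$ votes agree. Each round either keeps the target or replaces it by one that she likes no more. When a terminal is reached, it is the target. So she cannot do better than the current target, which she obtains by following $\gamma$. If the history ends between the bids and the vote, then she affects neither the settlement nor the next plan, and the same argument applies from the next round on. Hence $\gamma$ is a PSPE.
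\end{proof}

The next lemma says that a player has money left at a terminal only if she likes it no more than the supported ones.

\begin{lemma}\label{lem:own}
Let $y$ be a price system, $t\in\sigma_s(y)$ and $t'\in T_s$. If $y_i^{t'}>0$, then $t'\preceq_it$.
\end{lemma}
\begin{proof}
This is trivial if $s$ is a terminal. Otherwise, let $c\in g(s)$ lead to $t'$. By \eqref{eq:avg} we have $y_i^c>0$, so condition (ii) gives $t''\in\sigma_c(y)$ with $t''\preceq_it$. By induction, $t'\preceq_it''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(B) and (C) (efficiency and veto core)]
Let $(y,t)$ be the plan at $(s,B)$, so that the outcome is $t$. Let $W$ be the set of terminals in $T_s$ that all members of $C$ prefer to $t$. By Lemma~\ref{lem:own}, $y^{t'}(C)=0$ for every $t'\in W$. Therefore
\[
1-B(C)=\sum_{t'\in T_s}m_s(t')\big(1-y^{t'}(C)\big)\ge m_s(W).
\]
This is \eqref{eq:core}. For $C=N$ it gives $W=\emptyset$.
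\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(D) (Pareto-surjective)]
We use the ranks $r(t)=(r_i(t))_{i\in N}$ from the proof of Theorem~\ref{th:exist}. Say that $a\in\{0,1,\dots,L\}^N$ \emph{covers} $s$ if every $t\in T_s$ has a player $i$ with $r_i(t)\le a_i$. A cover is nonzero, and a cover of $s$ covers its children. Suppose that $a$ is a coordinatewise minimal cover of $s$ and that $a_i>0$. Lowering $a_i$ by one uncovers some terminal, so
\begin{equation}\label{eq:witness}
\text{some }t\in T_s\text{ satisfies } r_i(t)=a_i\text{ and } r(t)\ge a .
\end{equation}

Let $t^*$ be Pareto-efficient, so that $r(t^*)$ covers $s_0$. Choose a minimal cover $a^{s_0}\le r(t^*)$ of $s_0$. Going down the tree, choose for each $c\in g(s)$ a minimal cover $a^c\le a^s$ of $c$. For every terminal $t$ pick a player $i$ with $a_i^t>0$, set $y^t=e_i$, and extend $y$ by \eqref{eq:avg}. Then $y_i^s>0$ implies $a_i^s>0$.

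We claim that every $t\in T_s$ with $r(t)\ge a^s$ is in $\sigma_s(y)$, and prove it by induction from the terminals. Condition (i) holds because $a^c\le a^s$. For condition (ii), let $y_i^c>0$. Then $a_i^c>0$, and \eqref{eq:witness} gives $t'\in T_c$ with $r(t')\ge a^c$ and $r_i(t')=a_i^c\le r_i(t)$. By induction $t'\in\sigma_c(y)$, which proves the claim. Together with \eqref{eq:witness}, the claim shows that $y$ is stable. It also gives $t^*\in\sigma_{s_0}(y)$.

It remains to use different budgets for different terminals. Replace $y^{t^*}$ by any point of $\Delta$ and recompute the averages. Nothing changes at states off the path to $t^*$. Along the path $t^*$ remains supported, because for the move that leads to $t^*$ condition (ii) is met by $t^*$ itself. Different choices give different values of $y^{s_0}$. In the discrete case, choose $y^{t^*}$ so that the entries of $m(t^*)y^{t^*}$ are multiples of $\eps$. There are more than $|T|$ such choices, and for each of them all entries of $y^s=\sum_{t\in T_s}m(t)y^t/m(s)$ are multiples of $\eps$. We can thus assign distinct initial budgets to the Pareto-efficient terminals, and use the corresponding pairs $(y,t^*)$ as default plans.
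\end{proof}

\subsection{Monotonicity}

Call a map $\mu$ from budget partitions to terminals \emph{monotone} if no player ever gains by giving some of her money to another player. For two players this is the monotonicity of \citet{mkt18}, and it is compatible with (D). For many players it is not, whatever the mechanism.

\begin{proposition}\label{prop:mono}
Suppose that there are three terminals and six players, one for each order of the terminals. Let budgets be continuous or multiples of $1/R$, for an integer $R\ge2$. Then no monotone map from budget partitions is onto $T$.
\end{proposition}
\begin{proof}
Let $\mu$ be monotone and onto. Receiving money never hurts a player, since returning it would not help her. It follows that $\mu(e_i)$ is the favorite terminal of player $i$. In the continuous case put $R=2$. Define a voting rule for $R$ voters: each voter reports an order, the player with that order receives $1/R$, and $\mu$ selects the outcome. This rule is onto and anonymous. It is strategyproof, because a false report is a transfer from the player with the true order to another player. By the Gibbard--Satterthwaite theorem \citep{gib73,sat75}, a strategyproof rule onto three alternatives has a dictator. This contradicts anonymity.
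\end{proof}

\subsection{Why a vote?}\label{sec:vote}

The vote has little power. It cannot weaken the guarantees of Proposition~\ref{prop:force}, and on the equilibrium path it only breaks ties. Off the path, its role is to return the surplus to a lone deviator. Under a fixed sharing rule, overbidding would be a way of giving money to others, and by Proposition~\ref{prop:mono} we cannot rely on monotonicity to make this unprofitable.

The same effect can be obtained without any voting, if a round may be repeated. In the \emph{claim rule}, each player submits her bid together with an optional \emph{claim} to the surplus and an optional \emph{nomination} of a move. A nomination of $c$ by player $i$ is valid if $b_i(c)<B_i$.
\begin{itemize}
\item If all moves are tied, the lowest-numbered player with a valid nomination gets her move.
\item Otherwise the first winning move is made, and the lowest-numbered claimant gets the surplus.
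\end{itemize}
If the required nomination or claim is missing, the round is void and is played again. Endless repetition is worse for everybody than any terminal. A player with a positive budget can always prevent a void round, by claiming and by nominating a move with $b_i(c)\le0$. So Proposition~\ref{prop:force} remains true.

\begin{proposition}
Under the claim rule, Theorem~\ref{th:main} holds for every $n\ge2$.
\end{proposition}
\begin{proof}
Given a plan $(y,t)$, the players bid as before and nobody claims. Those with $y_i^{c^*}>0$ nominate $c^*$, and the others nominate nothing. If the round is void, or if it leads to $(c^*,y^{c^*})$, the plan is kept. If it leads to $(c,y^c)$ with $c\ne c^*$, and exactly one player $i$ deviated in it, the new target is her worst terminal in $\sigma_c(y)$. In all other cases the default plan is adopted.

Consider a lone deviator $i$ in a round that is not void. If she changed her bid, then she is the claimant, and as in Case 1 the game reaches $(c,y^c)$ with $y_i^c>0$. If she kept her bid, then the game reaches $(c,y^c)$, where either $c=c^*$ or $c$ is her own valid nomination, so that $y_i^c>0$. Thus the target never improves for her, and play either ends at the target or never ends. The proofs of (B)--(D) are unchanged.
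\end{proof}

\section{Infinite Horizon}\label{sec:inf}

Now let the tree be infinite, with a finite nonempty set of moves at every state, and let bids be continuous. The outcomes are the infinite paths. The set $\Omega_s$ of paths through $s$ is compact and metrizable in the product topology, and random play from $s$ defines a probability measure $m_s$ on it. We assume that the utilities are continuous on $\Omega_{s_0}$. This covers discounted rewards on any finite graph, with arbitrary and possibly different discount factors.

\begin{theorem}\label{th:inf}
For $n\ge3$, the infinite pooled game has a PSPE whose outcome $\omega$ from every position $(s,B)$ satisfies
\[
m_s\big(\{\omega'\in\Omega_s:u_i(\omega')>u_i(\omega)\text{ for all }i\in C\}\big)\le1-B(C)
\]
for every nonempty $C\subseteq N$. In particular, no path in $\Omega_s$ is strictly better for all players.
\end{theorem}
\begin{proof}
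Fix a position, and regard its state as the root. Cut the tree at depth $k$, and identify each state of that depth with some path through it. Theorem~\ref{th:exist} gives a stable price system $y_k$ with the required root budget, and nonempty sets of supported paths $\sigma_{s,k}\subseteq\Omega_s$. By a diagonal argument, pass to a subsequence along which, for every state $s$, $y_k^s\to y^s$ and $\sigma_{s,k}$ converges in the Hausdorff metric to a nonempty compact set $\sigma_s$.

Let $\omega\in\sigma_s$ be the limit of paths $\omega_k\in\sigma_{s,k}$. For large $k$, $\omega_k$ makes the same move $c$ at $s$ as $\omega$, so $\omega\in\sigma_c$. Next let $c\in g(s)$ be any move with $y_i^c>0$. For large $k$ there is $\omega'_k\in\sigma_{c,k}$ with $u_i(\omega'_k)\le u_i(\omega_k)$, and a limit point $\omega'\in\sigma_c$ satisfies $u_i(\omega')\le u_i(\omega)$. So conditions (i) and (ii) hold in the limit, and we can define plans and strategies as in Theorem~\ref{th:main}. Under any deviation of player $i$, her utility from the successive targets never increases. These targets converge to the path that is actually played. By continuity, the deviation is not profitable.

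For the inequality, let $W_\delta$ be the set of paths in $\Omega_s$ that are better than $\omega$ by more than $\delta>0$ for all of $C$. By uniform continuity, when $k$ is large, all of $C$ prefer to $\omega_k$ every terminal of the cut tree that lies on a path of $W_\delta$. As in the proof of Theorem~\ref{th:main}(C), $m_s(W_\delta)\le1-y_k^s(C)$. Let $k\to\infty$ and then $\delta\to0$. For $C=N$ we obtain an open set of measure zero, which must be empty.
\end{proof}

\section{From Bidding Games to Combinatorial Bargaining}\label{sec:bar}

Suppose that $n\geq 3$ agents have to allocate $k$ items, and that each of them has arbitrary preferences over the $n^k$ allocations. Complementarities, chores and externalities are all allowed. Take the items in any order, and hold one pooled round per item, in which the $n$ moves are the possible recipients. For two agents, this way of dividing the items is the \emph{sequential scrip bargaining} of \citet{mkt18}.

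\begin{corollary}
With resolution $\eps=n^{-2k}$, this protocol has a PSPE with the following properties. For every budget partition $B$ the allocation is Pareto-efficient, and no coalition $C$ unanimously prefers more than $(1-B(C))n^k$ allocations to it. Every Pareto-efficient allocation is obtained for some $B$. In any play, each agent sends $O(nk^2\log n)$ bits.
\end{corollary}
\begin{proof}
The tree is full, so $m$ is uniform and $m(t)/\eps=|T|$. Hence Theorem~\ref{th:main} applies. In each of the $k$ rounds, a bid consists of $n$ multiples of $\eps$ in $[1-n,1]$, and a vote takes $O(\log n)$ bits.
\end{proof}

\paragraph{Multi-issue voting}
For $k$ binary issues, take the full binary tree and $\eps=4^{-k}$. Each voter then sends $O(k^2+k\log n)$ bits. Under any agenda, and however the preferences over the issues interact, the equilibrium decision is in the proportional veto core of all $2^k$ combinations. In comparison, voting by veto \citep{mueller78,moulin81} strikes out the combinations one at a time.

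\section{Computational Issues}\label{sec:comp}

For any number of players, the stability of a given price system can be checked in polynomial time from Definition~\ref{def:sigma}. For a fixed number of players, one can also be found efficiently.

\begin{proposition}
Fix $n$ and a bound on the number of moves per state. For a high resolution $\eps$, plans at all positions can be computed in time polynomial in $|S|$ and $1/\eps$.
\end{proposition}
\begin{proof}
Every $t\in\sigma_s(y)$ has a player $i$ with $y_i^t>0$, and by Lemma~\ref{lem:own} it is her worst terminal in $\sigma_s(y)$. Hence $|\sigma_s(y)|\le n$. So stable price systems for $G|_s$ whose entries are multiples of $\eps$ give rise to at most $(1/\eps+1)^n(|T|+1)^n$ different pairs $(y^s,\sigma_s(y))$. The pair at $s$ is determined by the pairs at its children. We can therefore list all pairs from the terminals upward, keeping one witness for each. By Lemma~\ref{lem:round}, every budget partition appears in every list.
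\end{proof}

\section{Discussion and Related Work}

Scrip money suffices for exact efficiency in a sequence of collective decisions, for any number of parties with commonly known preferences. The proof separates this fact into a statement about prices, which holds on every tree, and a bidding rule under which those prices are an equilibrium.

\subsection{Related Work}

\paragraph{Richman games}
The closest work is \citet{mkt18}, where the model, the properties (A), (B) and (D), and the single-player case of (C) originate. Their two-player theorem also gives monotonicity, strategies that depend only on the position, and an ascending auction with a unique equilibrium. \citet{am26} and \citet{brice26} recently began the study of multiplayer bidding games in which the highest bidder moves, focusing on determinacy, Nash equilibria and complexity. The latter observe that the winning budgets of a team are then no longer described by a threshold on its total. Proposition~\ref{prop:force} shows that pooling restores the threshold. We know of no earlier efficiency theorem for bidding games with more than two players.

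\paragraph{The veto core}
\citet{moulin81} proved that the proportional veto core is nonempty, and \citet{ik21} gave efficient algorithms for it. \citet{kk23} characterize its weighted version by fractional matchings between voters and outcomes. By Lemma~\ref{lem:own}, the terminal values of a stable price system form such a matching. What Theorem~\ref{th:exist} adds is that a single matching can be chosen that enforces itself in all subtrees at once. For monotone valuations over private goods, stronger individual guarantees are the subject of \citet{bfhn24}.

\paragraph{Markets for public decisions}
Personalized prices that sum to the cost of a public decision go back to Lindahl; see \citet{foley70}. Versions with artificial money have been studied for divisible decisions or lotteries \citep{ggp21,gp20}, and with ordinal preferences they yield fractional outcomes \citep{sn26}. Stable price systems support a single deterministic outcome. The discontinuities are absorbed off the path, where different players are deterred by different continuations. Storable votes \citep{casella05} and linked decisions \citep{js07} also use a budget across decisions. They deal with private information, which we do not, and they obtain welfare gains or asymptotic efficiency instead of exact efficiency.

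\paragraph{Sources of the arguments}
Punishing a deviator with her worst continuation follows \citet{abreu88}. The cycle in the proof of Theorem~\ref{th:exist} is in the spirit of envy-cycle elimination \citep{lipton04}, and minimal covers are essentially the primitive sets of \citet{scarf67}. Leaving the settlement to be determined in equilibrium resembles the endogenous sharing rules of \citet{sz90}. The use of agreement among three or more players to identify a deviator is standard in implementation theory \citep{maskin99}.

\subsection{Future Work}

We do not know whether efficient equilibria survive when the surplus is simply burned or shared equally. Nor do we have a counterpart of the two-player ascending auction, that is, a natural variant of pooled bidding in which \emph{every} equilibrium is in the veto core. The complexity of finding a stable price system when $n$ is part of the input is open. Finally, our equilibrium relies on preferences being commonly known, whereas the guarantees of Proposition~\ref{prop:force} do not. It would be useful to know how much efficiency remains when preferences are private.

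\begin{thebibliography}{99}\small

\bibitem[Abreu(1988)]{abreu88} Abreu, D., 1988. On the theory of infinitely repeated games with discounting. Econometrica 56, 383--396.

\bibitem[Avni and Murra(2026)]{am26} Avni, G., Murra, F., 2026. Multi-player discrete-bidding games; determinacy, equilibria, and complexity. arXiv:2607.27456.

\bibitem[Babichenko et~al.(2024)]{bfhn24} Babichenko, Y., Feldman, M., Holzman, R., Narayan, V.V., 2024. Fair division via quantile shares. Proc.\ STOC. arXiv:2312.01874.

\bibitem[Brice et~al.(2026)]{brice26} Brice, L., Goharshady, E., Henzinger, T., Kebis, P., Mallik, K., Nayak, S.P., 2026. Multiplayer bidding games. arXiv:2612.02136.

\bibitem[Casella(2005)]{casella05} Casella, A., 2005. Storable votes. Games and Economic Behavior 51, 391--419.

\bibitem[Foley(1970)]{foley70} Foley, D.K., 1970. Lindahl's solution and the core of an economy with public goods. Econometrica 38, 66--72.

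\bibitem[Garg et~al.(2018)]{ggp21} Garg, N., Goel, A., Plaut, B., 2018. Markets for public decision-making. arXiv:1807.10836.

\bibitem[Gibbard(1973)]{gib73} Gibbard, A., 1973. Manipulation of voting schemes: a general result. Econometrica 41, 587--601.

\bibitem[Gul and Pesendorfer(2020)]{gp20} Gul, F., Pesendorfer, W., 2020. Lindahl equilibrium as a collective choice rule. arXiv:2008.09932.

\bibitem[Ianovski and Kondratev(2021)]{ik21} Ianovski, E., Kondratev, A.Y., 2021. Computing the proportional veto core. Proc.\ AAAI. arXiv:2003.09153.

\bibitem[Jackson and Sonnenschein(2007)]{js07} Jackson, M.O., Sonnenschein, H.F., 2007. Overcoming incentive constraints by linking decisions. Econometrica 75, 241--257.

\bibitem[Kizilkaya and Kempe(2023)]{kk23} Kizilkaya, F.E., Kempe, D., 2023. Generalized veto core and a practical voting rule with optimal metric distortion. Proc.\ ACM EC.

\bibitem[Lazarus et~al.(1999)]{laz99} Lazarus, A.J., Loeb, D.E., Propp, J.G., Stromquist, W.R., Ullman, D.H., 1999. Combinatorial games under auction play. Games and Economic Behavior 27, 229--264.

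\bibitem[Lipton et~al.(2004)]{lipton04} Lipton, R.J., Markakis, E., Mossel, E., Saberi, A., 2004. On approximately fair allocations of indivisible goods. Proc.\ ACM EC.

\bibitem[Maskin(1999)]{maskin99} Maskin, E., 1999. Nash equilibrium and welfare optimality. Review of Economic Studies 66, 23--38.

\bibitem[Meir et~al.(2018)]{mkt18} Meir, R., Kalai, G., Tennenholtz, M., 2018. Bidding games and efficient allocations. Games and Economic Behavior 112, 166--193. arXiv:1311.0913.

\bibitem[Moulin(1981)]{moulin81} Moulin, H., 1981. The proportional veto principle. Review of Economic Studies 48, 407--416.

\bibitem[Mueller(1978)]{mueller78} Mueller, D.C., 1978. Voting by veto. Journal of Public Economics 10, 57--75.

\bibitem[Satterthwaite(1975)]{sat75} Satterthwaite, M.A., 1975. Strategy-proofness and Arrow's conditions. Journal of Economic Theory 10, 187--217.

\bibitem[Scarf(1967)]{scarf67} Scarf, H.E., 1967. The core of an $N$ person game. Econometrica 35, 50--69.

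\bibitem[Simon and Zame(1990)]{sz90} Simon, L.K., Zame, W.R., 1990. Discontinuous games and endogenous sharing rules. Econometrica 58, 861--872.

\bibitem[Song and Nguyen(2026)]{sn26} Song, H., Nguyen, T., 2026. Ordinal Lindahl equilibrium for voting. arXiv:2603.04312.

\end{thebibliography}
\end{document}
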